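# Reductive groups over local rings of length two: a short proof for every prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbb G$ be a reductive group scheme over $\mathbb Z$. Stasinski and Vera-Gajardo proved, under hypotheses on the characteristic $p$ of $\mathbb F_q$, that $\mathbb G(\mathbb F_q[t]/t^2)$ and $\mathbb G(W_2(\mathbb F_q))$ have the same number of irreducible representations of each dimension. We give a short proof that needs no hypothesis on $p$. Each character of the congruence kernel is extended to its stabiliser by an explicit formula in Bruhat coordinates, which is checked by a calculation in $\mathrm{SL}_2$.

## 1. Introduction

Let $\mathbb G$ be a reductive group scheme over $\mathbb Z$, with connected fibres. Let $k=\overline{\mathbb F}_q$ have characteristic $p$, and put $G=\mathbb G(k)$, $\mathfrak g=\operatorname{Lie}G$ and $\mathfrak g_q=\operatorname{Lie}\mathbb G_{\mathbb F_q}$.

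Let $R$ be $\mathbb F_q[t]/t^2$ or the Witt ring $W_2(\mathbb F_q)$, with $\pi=t$ or $\pi=p$ respectively. The kernel of $\mathbb G(R)\to\mathbb G(\mathbb F_q)$ is identified with $\mathfrak g_q$ by $Y\mapsto 1+\pi Y$. Fix a nontrivial additive character $\psi$ of $\mathbb F_q$. The characters of the kernel are
$$\psi_\beta(1+\pi Y)=\psi(\beta(Y)),\qquad \beta\in\mathfrak g_q^* .$$
Write $\operatorname{Irr}_d(\mathbb G(R)\mid\psi_\beta)$ for the set of $d$-dimensional irreducible complex representations lying over $\psi_\beta$.

### Known results

Onn [O] conjectured that the character degrees of $\mathrm{GL}_n$ over a finite quotient of a discrete valuation ring depend only on the length and the residue field. In length two, Singla proved this for $\mathrm{GL}_n$ [Si1] and, with restrictions on $p$, for classical groups [Si2]. The general result is the following.

**Theorem** (Stasinski and Vera-Gajardo [SV, Theorem 1.1]).

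(a) *If $p\nmid|C_G(\beta)/C_G(\beta)^\circ|$, then $\#\operatorname{Irr}_d(\mathbb G(R)\mid\psi_\beta)$ is the same for the two rings $R$.*

(b) *Suppose that $p$ is good and not a torsion prime for $G$, and that there is a $G$-equivariant bijection $\mathfrak g\to\mathfrak g^*$. Then $\#\operatorname{Irr}_d(\mathbb G(R))$ is the same for the two rings.*

(c) *The hypotheses of* (b) *imply the hypothesis of* (a) *for every $\beta$.*

Their statement of (a) includes a Frobenius twist of $\beta$, which does not affect the count (see §4). They ask whether the hypotheses on $p$ can be removed [SV, §5]. Stasinski [Sta] later settled the case of $\mathrm{SL}_n$ with $p\mid n$. Hadas [H] proved the equality of degrees for smooth linear group schemes and any fixed length, when $p$ is sufficiently large.

### What is new

**Theorem 1.** *Let $p$ be any prime, let $\beta\in\mathfrak g_q^*$ be arbitrary, and let $S_\beta$ be its stabiliser in $\mathbb G(\mathbb F_q)$. For either ring $R$ and every $d$,*
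$$\#\operatorname{Irr}_d(\mathbb G(R)\mid\psi_\beta)=\#\{\tau\in\operatorname{Irr}(S_\beta):[\mathbb G(\mathbb F_q):S_\beta]\dim\tau=d\}.$$
*Consequently $\mathbb C[\mathbb G(\mathbb F_q[t]/t^2)]\cong\mathbb C[\mathbb G(W_2(\mathbb F_q))]$.*

This gives (a) and (b) with all their hypotheses removed. It answers the question in [SV, §5], which to my knowledge was open.

As in [Si1] and [SV], the task is to extend $\psi_\beta$ to its stabiliser. From [SV] we also take the idea of choosing a Borel subalgebra on whose nilradical $\beta$ vanishes. The proof in [SV] then uses the Greenberg functor, Borel's fixed point theorem, Sylow subgroups of Frobenius fixed points, a Sylow criterion for extending characters, and the theory of component groups of centralisers. We replace all of these by formula (4) below and its direct verification.

In [SV], clause (c) serves to deduce (b) from (a), and we do not need it. So that every assertion of their theorem is covered, the appendix derives it from the classical theorems of Steinberg and Springer. No novelty is claimed for that derivation.

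## 2. Notation and standard facts

Put $A=W_2(k)$ and $\Gamma=\mathbb G(A)$. A bar denotes reduction modulo $p$. The map $\Gamma\to G$ is onto because $\mathbb G$ is smooth. Its kernel $K$ is identified with $\mathfrak g$ by $e(Y)=1+pY$. The group $\Gamma$ acts on $\mathfrak g$ and $\mathfrak g^*$ through $G$. We write these actions as $gY$ and $g\lambda$, so that $g\,e(Y)g^{-1}=e(gY)$.

Extend $\psi$ to an additive character of $k$. For $\beta\in\mathfrak g^*$, put $\psi_\beta(e(Y))=\psi(\beta(Y))$, and let $\Gamma_\beta\supseteq K$ be the stabiliser of $\beta$ in $\Gamma$.

Since $A$ is Artinian local with algebraically closed residue field, $\mathbb G_A$ is the base change of a split reductive group over $\mathbb Z$ [C, §§5.1, 6.1]. Sections 2 and 3 concern only $\mathbb G_A$, so in them we take $\mathbb G$ to be split. Fix a Borel subgroup $\mathbb B=\mathbb T\mathbb U$ with $\mathbb T$ a split maximal torus. Put $U=\mathbb U(A)$, and let $\mathfrak t,\mathfrak u\subseteq\mathfrak g$ be the Lie algebras of $\mathbb T_k,\mathbb U_k$. A root $\gamma$ has a root homomorphism $x_\gamma$, a root space $\mathfrak g_\gamma=kE_\gamma$ with $E_\gamma=dx_\gamma(1)$, and a coroot vector $H_\gamma=d\gamma^\vee(1)$.

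We use the following textbook facts [J, II.1].

**Root subgroups.** Over any ring, each point of $\mathbb U$ is uniquely a product $\prod_{\gamma>0}x_\gamma(a_\gamma)$, in any prescribed order. Also $x_\gamma(pA)=e(\mathfrak g_\gamma)$.

**The Weyl group.** For a simple root $\alpha$, there is a homomorphism $\mathrm{SL}_2\to\mathbb G$ sending
$$\begin{pmatrix}1&a\\0&1\end{pmatrix},\quad\begin{pmatrix}1&0\\a&1\end{pmatrix},\quad\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},\quad\begin{pmatrix}0&1\\-1&0\end{pmatrix}$$
to $x_\alpha(a)$, $x_{-\alpha}(a)$, $\alpha^\vee(a)$ and an element $n_\alpha$. If $w=s_{\alpha_1}\cdots s_{\alpha_l}$ is reduced, then $\dot w=n_{\alpha_1}\cdots n_{\alpha_l}$ depends only on $w$. This is [Sp, §9.3], applied in $\mathbb G(\mathbb C)\supseteq\mathbb G(\mathbb Z)$. The element $\dot w$ carries $x_\gamma(A)$, $\mathfrak g_\gamma$, $H_\gamma$ to $x_{w\gamma}(A)$, $\mathfrak g_{w\gamma}$, $H_{w\gamma}$.

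**The torus.** The Teichmüller decomposition $A^\times=k^\times\times(1+pA)$ gives $\mathbb T(A)=T_0\times e(\mathfrak t)$, where $T_0\cong\mathbb T(k)$ is normalised by every $\dot w$. We have
$$\alpha^\vee(A^\times)\subseteq e(kH_\alpha)\,T_0,\qquad n_\alpha^2=\alpha^\vee(-1)\ \begin{cases}\in T_0&\text{if }p\ne2,\\ =e(H_\alpha)&\text{if }p=2.\end{cases}\tag{1}$$
Put $B_0=T_0U$.

**Bruhat decomposition.** By the Bruhat decomposition of $G$, every $g\in\Gamma$ can be written as
$$g=b\,\dot w\,v\,\kappa,\qquad b\in B_0,\quad v\in U,\quad\kappa\in K,$$
and $g$ determines both $w$ and the coset $bU$. The letters $b,v,\kappa$ will always denote elements of these three groups.

## 3. Extending the character

Let $D=\{\lambda\in\mathfrak g^*:\lambda(\mathfrak u)=0\}$. The following lemma is known ([KW, Lemma 3.3] with restrictions, and [SV, Lemma 3.1] in general). We prove it by specialisation from characteristic zero.

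**Lemma 2.** *Every $G$-orbit in $\mathfrak g^*$ meets $D$.*

*Proof.* Regard $(\operatorname{Lie}\mathbb G)^*$ as an affine space $\mathbb A$ over $\mathbb Z$. The pairs $(g\mathbb B,\lambda)$ with $\lambda(g\operatorname{Lie}\mathbb U)=0$ form a closed subscheme $Z$ of $\mathbb G/\mathbb B\times\mathbb A$. Its image in $\mathbb A$ is closed, since $\mathbb G/\mathbb B$ is projective over $\mathbb Z$.

Over $\mathbb C$, a nondegenerate invariant form identifies the annihilator of $\operatorname{Lie}\mathbb U$ with $\operatorname{Lie}\mathbb B$, and every element of the Lie algebra lies in a Borel subalgebra. So the image contains every complex point, hence the generic point, hence all of $\mathbb A$. The fibre of $Z$ over any $k$-point is therefore nonempty, and so has a $k$-point. ∎

**Proposition 3.** *For every $\beta\in\mathfrak g^*$, the character $\psi_\beta$ of $K$ extends to a homomorphism $\Gamma_\beta\to\mathbb C^\times$.*

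*Proof.* The assertion is invariant under conjugation, so by Lemma 2 we may assume $\beta\in D$. Put
$$\Omega=\{g\in\Gamma:g\beta\in D\}.$$
This set contains $1$. It is stable under left multiplication by $B_0$ and $K$, and under right multiplication by $\Gamma_\beta$.

Suppose $g=b\dot wv\kappa\in\Omega$. Then both $\dot wv\beta$ and $v\beta$ lie in $D$, so
$$\dot wv\beta\ \text{ vanishes on }\ \mathfrak u+\dot w\mathfrak u.\tag{2}$$
The group $B_0$ acts trivially on $(\mathfrak t+\mathfrak u)/\mathfrak u$, so it does not change the restriction to $\mathfrak t$ of an element of $D$. Hence
$$(g\beta)(H_\gamma)=\beta(H_{w^{-1}\gamma})\quad\text{for every root }\gamma.\tag{3}$$

For $r\in k$, put $c(r)=i\in\mathbb C$ if $p=2$ and $\psi(r)=-1$, and put $c(r)=1$ otherwise. Thus $c$ is identically $1$ for odd $p$, while $c(r)^2=\psi(r)$ for $p=2$. In all cases $c(-r)=c(r)$ and $c(0)=1$.

Let $V$ be the space of functions $f:\Omega\to\mathbb C$ satisfying:

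- **(A)** $f(bg)=f(g)$ for $b\in B_0$.
- **(B)** $f(g\kappa)=\psi_\beta(\kappa)f(g)$ for $\kappa\in K$. Equivalently, $f(e(Y)g)=\psi\big((g\beta)(Y)\big)f(g)$ for $Y\in\mathfrak g$.
- **(C)** $f(n_\alpha g)=c\big((g\beta)(H_\alpha)\big)f(g)$ whenever $\alpha$ is simple and both $g$ and $n_\alpha g$ lie in $\Omega$.

With (B) in its second form, each condition concerns left multiplication, and its factor depends on $g$ only through $g\beta$. So $\Gamma_\beta$ acts on $V$ by right translation, and $K$ acts by $\psi_\beta$. It therefore suffices to prove that $\dim V=1$.

**Step 1: $\dim V\le1$.** Let $f\in V$ with $f(1)=0$. We show by induction on the length of $w$ that $f$ vanishes at every $g=b\dot wv\kappa\in\Omega$. By (A) and (B), we may take $g=\dot wv$, and the case $w=1$ is clear.

Otherwise write $\dot w=n_\alpha\dot y$, with $\alpha$ simple, $w^{-1}\alpha<0$, and $y$ shorter than $w$. Then
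$$n_\alpha\mathfrak u\subseteq\mathfrak u+\mathfrak g_{-\alpha}\subseteq\mathfrak u+\dot w\mathfrak u.$$
By (2), $g\beta$ vanishes on $n_\alpha\mathfrak u$, so $\dot yv=n_\alpha^{-1}g$ lies in $\Omega$. Now $f(\dot yv)=0$ by induction, and (C) gives $f(g)=0$.

**Step 2: the formula.** Define a function on $\Omega$ by
$$\boxed{\,f(b\dot wv\kappa)=\psi_\beta(\kappa)\prod_{\gamma>0,\ w\gamma<0}c\big(\beta(H_\gamma)\big).\,}\tag{4}$$
To see that it is well defined, suppose $b\dot wv\kappa=b'\dot wv'\kappa'\in\Omega$. Then $u=b'^{-1}b$ lies in $U$, and
$$z:=v\kappa'\kappa^{-1}v^{-1}=(vv'^{-1})(\dot w^{-1}u\dot w).$$
Order the root factors of $\dot w^{-1}u\dot w$ with the positive roots first. This gives $z=u_+u_-$, where $u_+\in U$ and $u_-$ is a product over the roots $\gamma<0$ with $w\gamma>0$.

We have $\bar z=1$, and opposite maximal unipotent subgroups of $G$ meet trivially, so $\bar u_+=\bar u_-=1$. All root coordinates of $u_+$ and $u_-$ therefore lie in $pA$, and $z\in e(\mathfrak u+\dot w^{-1}\mathfrak u)$. By (2), $v\beta$ vanishes on $\mathfrak u+\dot w^{-1}\mathfrak u$. Hence $\psi_\beta(\kappa'\kappa^{-1})=\psi_{v\beta}(z)=1$, as required.

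Clearly $f(1)=1$, and $f$ satisfies (A) and (B).

**Step 3: $f$ satisfies (C).** Suppose $g,n_\alpha g\in\Omega$. Write $g=b\,x_\alpha(a)\dot wv\kappa$, where $b\in B_0$ has no $x_\alpha$-factor. Then $n_\alpha bn_\alpha^{-1}\in B_0$. By (A), (B) and (3), we may discard $b$ and $\kappa$. So assume
$$g=x_\alpha(a)\dot wv,\qquad\text{and put}\qquad r=(g\beta)(H_\alpha)=\beta(H_{w^{-1}\alpha}).$$
We must show that $f(n_\alpha g)=c(r)f(g)$.

*Case 1: $w^{-1}\alpha>0$.* Here $g\in\dot wU$, and $n_\alpha\dot w=\dot y$ for $y=s_\alpha w$. The positive roots made negative by $y$ are those made negative by $w$, together with $w^{-1}\alpha$. So the product in (4) gains exactly the factor $c(r)$.

*Case 2: $w^{-1}\alpha<0$ and $a\in pA$.* The reduction of $n_\alpha g$ lies in the Bruhat cell of $s_\alpha w$, and $n_\alpha^2g\in\Omega$ by (1). So Case 1 applies to $n_\alpha g$, and gives
$$f(n_\alpha^2g)=c(-r)f(n_\alpha g).$$
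On the other hand, (1), (A) and (B) give $f(n_\alpha^2g)=c(r)^2f(g)$. Divide by $c(-r)=c(r)$.

*Case 3: $w^{-1}\alpha<0$ and $a\in A^\times$.* Put $\lambda=\dot wv\beta$. By (2) and (3), $\lambda(E_{\pm\alpha})=0$ and $\lambda(H_\alpha)=r$. Since $n_\alpha g\in\Omega$, the form $g\beta=x_\alpha(a)\lambda$ vanishes on $E_{-\alpha}$. Thus
$$0=\lambda\big(x_\alpha(-a)E_{-\alpha}\big)=\lambda\big(E_{-\alpha}-\bar aH_\alpha-\bar a^2E_\alpha\big)=-\bar a\,r,$$
and so $r=0$. Now use the $\mathrm{SL}_2$ identity
$$n_\alpha x_\alpha(a)=\alpha^\vee(-a^{-1})\,x_\alpha(-a)\,x_{-\alpha}(a^{-1}).$$
Since $x_{-\alpha}(a^{-1})\dot w\in\dot wU$, this identity and (1) give $n_\alpha g=e(mH_\alpha)g'$ with $m\in k$ and $g'\in\Omega\cap B_0\dot wU$. By (4), $f(g')=f(g)$. By (B) and (3),
$$f(n_\alpha g)=\psi(mr)f(g')=f(g)=c(r)f(g).$$

Thus $f$ is a nonzero element of $V$, and $\dim V=1$. ∎

**Remarks.**

1. The extension is the restriction of (4) to $\Gamma_\beta$. For odd $p$ it is simply $b\dot wv\kappa\mapsto\psi_\beta(\kappa)$.
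2. The factor $i$ cannot be avoided. Take $\mathbb G=\mathrm{SL}_2$, $q=2$, $\beta(H_\alpha)=1$ and $\beta(E_{\pm\alpha})=0$. Then $n_\alpha$ fixes $\beta$ and $\psi_\beta(n_\alpha^2)=-1$.
3. Defining an object on Bruhat cells and checking it against simple reflections is a classical technique. It appears, for example, in Matsumoto's construction of central extensions [M].

## 4. Proof of Theorem 1

The bijection $\beta\mapsto\psi_\beta$ is $\mathbb G(\mathbb F_q)$-equivariant. So the stabiliser of $\psi_\beta$ in $\mathbb G(R)$ is the preimage $I$ of $S_\beta$. For both rings, $\psi_\beta$ extends to a linear character $\chi$ of $I$:

- If $R=\mathbb F_q[t]/t^2$, then $I=\mathfrak g_q\rtimes S_\beta$, and we take $\chi$ trivial on $S_\beta$.
- If $R=W_2(\mathbb F_q)$, extend $\beta$ to $\mathfrak g$ by $k$-linearity. Then $I\subseteq\Gamma_\beta$, and we restrict the character given by Proposition 3.

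By the theorems of Clifford and Gallagher [I, 6.11 and 6.17], the map
$$\tau\longmapsto\operatorname{Ind}_I^{\mathbb G(R)}(\chi\otimes\tau)$$
is a bijection from $\operatorname{Irr}(S_\beta)$ to $\operatorname{Irr}(\mathbb G(R)\mid\psi_\beta)$. It multiplies dimensions by $[\mathbb G(\mathbb F_q):S_\beta]$, which proves the formula.

Each irreducible representation lies over exactly one $\mathbb G(\mathbb F_q)$-orbit in $\mathfrak g_q^*$. Summing over the orbits shows that $\#\operatorname{Irr}_d(\mathbb G(R))$ is independent of $R$. Wedderburn's theorem gives the isomorphism of group algebras. ∎

**The Frobenius twist in [SV].** Let $\sigma$ denote the automorphisms of $\mathfrak g_q$, $\mathbb G(\mathbb F_q)$ and $\mathbb G(W_2(\mathbb F_q))$ induced by $a\mapsto a^p$ on $\mathbb F_q$. They exist because $\mathbb G$ is defined over $\mathbb Z$.

In [SV] the kernel over $W_2(\mathbb F_q)$ is parametrised by Witt coordinates. Since $p\cdot(a,0)=(0,a^p)$, their $\psi_\beta$ is ours composed with the automorphism $\sigma$. This does not change the number of representations of dimension $d$ above it. They then compare $\beta$ for one ring with $\sigma^*\beta=\sigma\circ\beta\circ\sigma^{-1}$ for the other. As $S_{\sigma^*\beta}=\sigma(S_\beta)$, the right side of the formula in Theorem 1 is the same for $\beta$ and $\sigma^*\beta$. So (a) also holds exactly as they state it.

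## Appendix. Clause (c)

Nothing above depends on this appendix. The reduction is that of [SV, Lemma 3.4], and the last step is the argument of Springer and Steinberg [SS, III.3.15]. Torsion primes are understood in the sense of [Ste]. We use three classical facts.

1. If $p$ is not a torsion prime for $G$ and $Y_s\in\mathfrak g$ is semisimple, then $C_G(Y_s)$ is connected and reductive. Its Lie algebra is the centraliser of $Y_s$, and its roots form the integrally closed subsystem $\{\gamma:d\gamma(Y_s)=0\}$, for a maximal torus whose Lie algebra contains $Y_s$ [Ste, §3, especially Theorem 3.14].
2. The prime $p$ is good for a root system $\Phi$ if and only if $\mathbb Z\Phi/\mathbb Z\Psi$ has no $p$-torsion for every integrally closed subsystem $\Psi$ [SS, I.4]. In particular, goodness passes to such subsystems.
3. For a connected reductive group in good characteristic, there is an equivariant homeomorphism $\phi$ from the nilpotent variety to the unipotent variety (Springer; see [MS, Proposition 5]).

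Assume the hypotheses of (b). Let $Y\in\mathfrak g$ correspond to $\beta$, with Jordan decomposition $Y=Y_s+Y_n$, and put $L=C_G(Y_s)$. By facts 1 and 2, fact 3 applies to $L$, and $Y_n\in\operatorname{Lie}L$. Put $u=\phi(Y_n)$. Then
$$C:=C_G(\beta)=C_G(Y)=C_L(Y_n)=C_L(u).$$

Let $\phi(N)$ be any unipotent element of $C$. By equivariance $u$ fixes $N$, and hence every point of the line $kN$. So $\phi(kN)$ is a connected subset of $C$. It contains $\phi(0)$, which is central in $L$ and unipotent, and therefore equals $1$. Thus $\phi(N)\in C^\circ$.

By Jordan decomposition, every element of $C/C^\circ$ now has a semisimple representative. Over $k=\overline{\mathbb F}_q$, such a representative has finite order prime to $p$. Hence $p\nmid|C/C^\circ|$. ∎
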